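\documentclass{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions}{Conventions}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\hU}{\widehat{U}}
\newcommand{\gitq}{/\!/}
\newcommand{\vmin}{V_{\min}}
\newcommand{\zmin}{Z_{\min}}
\newcommand{\zss}{Z_{\min}^{ss}}
\newcommand{\pmin}{p_{\min}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
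\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\title{Levi-invariant slices and affine Non-Reductive GIT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hamilton, Hoskins and Jackson on quotients of affine spaces by groups with graded unipotent radical, including its explicit semistable loci and projective completions. No result from Non-Reductive GIT is assumed. We show that the unipotent radical has local slices preserved by the Levi factor. The quotient is therefore locally a classical affine GIT quotient, and globally it is the map given by two linear systems of invariants. We also recover the application to quivers with multiplicities.
\end{abstract}

\maketitle
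\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Geometric Invariant Theory (GIT) builds quotients by reductive groups out of rings of invariants \cite{MFK}. For other linear algebraic groups, these rings may fail to be finitely generated and may fail to separate closed orbits. B\'erczi, Doran, Hawes and Kirwan \cite{BDHK16,BDHK18,BK} overcame both problems for projective varieties, when the unipotent radical is graded and suitable stabiliser conditions hold. Their theory is called Non-Reductive GIT (NRGIT). Hamilton, Hoskins and Jackson \cite{HHJ24} used it to obtain quotients of affine spaces, twisted by a character and equipped with projective completions. We prove their theorem starting from classical affine GIT.

The proof in \cite{HHJ24} takes the projective theory as given. That theory divides by the unipotent radical one additive group at a time, and then applies reductive GIT to a completion of the result. The passage to affine spaces also uses the Hilbert--Mumford criterion, Halic's comparison of affine and projective stability \cite{Halic}, and Reichstein's theorem on blow-ups \cite{Reichstein}. There are now two other routes to the projective theory. Hamilton, Hoskins and Jackson \cite{HHJ26} construct the unipotent quotient by local slices, apply a relative version of reductive GIT to it, and find the semistable locus by a relative Hilbert--Mumford criterion. Modin \cite{Modin} and Cooper and Modin \cite{CM} use rigidification and moduli spaces of algebraic stacks. These works cover situations that neither \cite{HHJ24} nor this paper treats, such as positive-dimensional unipotent stabilisers.

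Our proof rests on two observations. First, one can find a local slice for the whole unipotent radical at once, and choose it invariant under the Levi factor (Proposition~\ref{slice}). Every local question then concerns a reductive group acting on an affine variety. Second, the resulting affine quotients are the standard charts of a closed subvariety of a product of two projective spaces (Theorem~\ref{proj}). So there is no intermediate quotient to glue, complete or linearise, and we need no numerical criterion, relative GIT or stacks.

\medskip
\noindent\textbf{Main results.}
Let $H=U\rtimes R$ have unipotent radical $U$ and Levi factor $R$. We assume that $U$ is \emph{graded}: there is a non-trivial central one-parameter subgroup $\lambda$ of $R$ whose weights on $\fu=\Lie U$ are positive. Fix a reductive subgroup $R'\subseteq R$ such that the map $R'\times\Gm\to R$, $(r,t)\mapsto r\lambda(t)$, is surjective with finite kernel, and put $H'=U\rtimes R'$. If this map is an isomorphism, then $H=H'\rtimes\Gm$ and $H'$ is called \emph{externally graded}.

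Let $V$ be a representation of $H$. Write $\omega$ for its least $\lambda$-weight, $\vmin$ for the corresponding weight space, and $\pmin\colon V\to\vmin$ for the projection along the other weight spaces. The following three theorems are due to \cite{HHJ24}; our contribution is the proof.

\begin{mainthm}[Graded unipotent groups]\label{A}
Let $H=\hU=U\rtimes\Gm$, and assume that each non-zero vector of $\vmin$ has trivial stabiliser in $U$. Then $\pmin^{-1}(\vmin\setminus\{0\})$, with $U\vmin$ removed if $\omega=0$, has a geometric $\hU$-quotient. This quotient is open in the projective NRGIT quotient of $\PP(V\oplus k)$ if $\omega<0$, and in that of its blow-up at the origin if $\omega\geq0$.
\end{mainthm}

For general $H$, let $\rho$ be a character of $H$ that is trivial on $\lambda(\Gm)$. Let $\vmin^{ss}(\rho)$ and $\cN$ be the $\rho$-semistable locus and the null cone for the action of $R'$ on $\vmin$ (see \S\ref{sec:twisted}). Put
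\[
B=B^\circ:=\vmin^{ss}(\rho)\setminus\cN .
\]
When $\omega=0$ we also allow the choice $B=\vmin^{ss}(\rho)$.

\begin{mainthm}[Twisted quotients of affine spaces]\label{B}
Assume that each vector of $B$ has trivial stabiliser in $U$ and finite stabiliser in $R'$. Let $X$ be $\PP(V\oplus k)$ or its blow-up at the origin, as specified in \S\ref{sec:setup}.
\begin{enumerate}[(i)]
\item The set
\[
V^{H\text{-}ss}(\rho)=
\begin{cases}
\pmin^{-1}(B)&\text{if }\omega\neq0,\\
\pmin^{-1}(B)\setminus U\vmin&\text{if }\omega=0
\end{cases}
\]
is open and has a quasi-projective geometric $H$-quotient, of which the projective NRGIT quotient $X\gitq H$ is a completion.
\item If $H=H'\rtimes\Gm$, then $\pmin^{-1}(B)$ has a quasi-projective geometric $H'$-quotient, with projective completion $(X\times\PP^1)\gitq H$.
\item On any closed $H$-invariant subvariety of $V$, these maps restrict to geometric quotients onto their images, which are completed by their closures.
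\end{enumerate}
\end{mainthm}

In \cite[\S6]{HHJ24} the second choice of $B$ is made exactly when $\omega=0$ and $\rho$ is non-trivial. The condition $[U;ss]_{\mathrm{aff}}$ there is our assumption on $U$. The condition $[R]_{\mathrm{aff}}$ says that the points of $B$ are $\rho$-stable, so it implies our assumption on $R'$. Remark~\ref{compare} identifies the completions with those of \cite{HHJ24}. Theorem~\ref{A} is the case of Theorem~\ref{B} in which $R'$ is trivial and $B=B^\circ$.

\begin{mainthm}[Quivers with multiplicities]\label{C}
Let $Q$ be a quiver, $m\geq0$ an integer, $d\neq0$ a dimension vector, and $\rho\in\mathbb{Z}^{Q_0}$ a vector with $\sum_i\rho_id_i=0$. Assume that all $\rho$-semistable representations of $Q$ of dimension $d$ are $\rho$-stable. Then the representations of $Q$ in free $k[\epsilon]/(\epsilon^{m+1})$-modules of rank $d$ that are $\rho$-stable modulo $\epsilon$ have a quasi-projective coarse moduli space, completed by a projective NRGIT quotient. The assumption holds if $d=(1,\dots,1)$ and no non-empty proper subset of the $\rho_i$ sums to zero.
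\end{mainthm}

The statement in \cite{HHJ24} has a further hypothesis on automorphism groups, which turns out to be automatic. Compare \cite{HJV}, which treats varying multiplicities and verifies the analogous hypothesis for generic stability parameters.

Several ingredients have earlier sources. Using the grading to produce local slices is the idea of \cite{BDHK16,BK}. Qiao \cite{Qiao} analyses the infinitesimal action weight by weight, and triangular criteria for unipotent quotients go back to Greuel and Pfister \cite{GP}. Proposition~\ref{slice} is modelled on the local structure theorem of Brion, Luna and Vust \cite{BLV}, which gives Levi-invariant slices for parabolic subgroups. Its last step is the grading argument familiar from the slices of Kostant and Slodowy \cite{Kostant,GG}. Lemma~\ref{slopes} is a form of Halic's invariant-theoretic argument \cite{Halic}. The two compactifications of $V$ are taken from \cite{HHJ24}, and the product with $\PP^1$ from \cite{BDHK16}.

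\subsection*{Structure of the paper}
Section~\ref{sec:red} collects what we need about reductive groups. Section~\ref{sec:proj} constructs the slices and the projective quotients. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{sec:aff}, and Theorem~\ref{C} in Section~\ref{sec:quiver}.

\begin{conventions}
The field $k$ is algebraically closed of characteristic zero, varieties are reduced, reductive groups may be disconnected, and $V\neq0$. A geometric quotient is a good quotient whose fibres are orbits \cite{Newstead}. Such quotients are unique, their defining properties are local on the target, and they restrict to geometric quotients of invariant open subsets onto open subsets. We write $Y_f$ for the locus in $Y$ where $f\neq0$.
\end{conventions}

\section{Affine GIT for reductive groups}\label{sec:red}

In this section $G$ is a reductive group.

\subsection{Affine quotients}
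Taking $G$-invariants is exact on rational $G$-modules. Beyond this, the only result we need from invariant theory is the following.

\begin{theorem}[{\cite[Ch.~1, \S2]{MFK}}]\label{classical}
Let $G$ act on an affine variety $S$. Then $k[S]^G$ is finitely generated and separates disjoint closed invariant subsets. If all stabilisers are finite, then all orbits are closed and $S\to\Spec k[S]^G$ is a geometric quotient.
\end{theorem}

We also use a standard fact about a finitely generated graded $k$-algebra $A=\bigoplus_{i\geq0}A_i$ \cite[Ch.~III, \S1]{Bourbaki}: each $A_h$ is a finite $A_0$-module, and
\begin{equation}\label{veronese}
\bigoplus_{l\geq0}A_{lh}=A_0[A_h]\qquad\text{for all sufficiently divisible }h>0.
\end{equation}

\subsection{Twisting by a character}\label{sec:twisted}
Let $W$ be a representation of $G$ and $\rho$ a character. A \emph{semi-invariant of weight $n\geq0$} is a polynomial $f$ on $W$ with $f(gz)=\rho(g)^nf(z)$ for all $g$ and $z$; we regard $n$ as part of the data. If $f$ is homogeneous and $n>0$, its \emph{slope} is $\deg f/n$. The \emph{semistable locus} $W^{ss}(\rho)$ is the set where some semi-invariant of positive weight is non-zero. The \emph{null cone} $\cN$ is the common zero set of the homogeneous invariants of positive degree.

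\begin{lemma}[Slopes of semi-invariants]\label{slopes}
There is an integer $c>0$ such that, for all $z\in W$ and all rational $\mu\geq c$:
\begin{enumerate}[(i)]
\item $z\in W^{ss}(\rho)$ if and only if some semi-invariant of slope less than $c$ is non-zero at $z$;
\item $z\in W^{ss}(\rho)\setminus\cN$ if and only if some semi-invariant of slope $\mu$ is non-zero at $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra of semi-invariants is $k[W\oplus k]^G$, where $G$ acts on $k$ by $\rho^{-1}$. Choose finitely many generators, homogeneous for both degree and weight, none of bidegree $(0,0)$. Those of weight zero cut out $\cN$, and those of positive weight cut out $W\setminus W^{ss}(\rho)$. Take $c$ greater than the slopes of the latter. This gives (i).

If a semi-invariant of slope $\mu$ is non-zero at $z$, then so is a monomial of slope $\mu$ in the generators. As $\mu\geq c$, this monomial involves generators of both kinds, so $z\in W^{ss}(\rho)\setminus\cN$. Conversely, let $f$ and $g$ be generators of weights $n>0$ and $0$ that are non-zero at $z$. Then $f^\alpha g^\beta$ has slope $\mu$ when $\beta/\alpha=(\mu n-\deg f)/\deg g$, which is a positive rational number.
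\end{proof}

\section{Projective quotients from slices for non-reductive groups}\label{sec:proj}

\subsection{Levi-invariant slices}
Let $H$ act on an affine variety $Y=\Spec A$. Grade $A$ by letting $A_i$ consist of the functions with $f(\lambda(t)y)=t^if(y)$, and assume that $A_i=0$ for $i<0$. The fixed locus $Z$ of $\lambda$ is the zero set of $\bigoplus_{i>0}A_i$, so $Z=\Spec A_0$. The inclusion $A_0\subseteq A$ gives the $R$-equivariant retraction $p\colon Y\to Z$, $p(y)=\lim_{t\to0}\lambda(t)y$.

\begin{proposition}[Existence of a slice]\label{slice}
If each point of $Z$ has trivial stabiliser in $U$, then there is a closed $R$-invariant subvariety $S\subseteq Y$ containing $Z$ such that the action map $U\times S\to Y$ is an isomorphism.
\end{proposition}

\begin{proof}
The exponential $\fu\to U$ is an isomorphism of varieties. Each $\xi\in\fu$ acts on $A$ as a derivation, and Taylor's formula reads
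\begin{equation}\label{taylor}
f(\exp(\xi)y)=\sum_{n\geq0}(\xi^nf)(y)/n!.
\end{equation}
Let $\fu=\bigoplus_{i>0}\fu_i$ be the weight decomposition. Elements of $\fu_i$ lower degree by $i$, and in particular kill $A_0$. Hence
\[
\partial_i\colon A_i\to\Hom_k(\fu_i,A_0),\qquad f\mapsto(\xi\mapsto\xi f),
\]
is $A_0$-linear. It is $R$-equivariant, since $\lambda$ is central in $R$.

We claim that $\partial_i$ is surjective. If not, Nakayama's lemma gives $z\in Z$ and $0\neq\xi\in\fu_i$ with $(\xi f)(z)=0$ for all $f\in A_i$. The same holds for $f\in A_j$ with $j\neq i$, because $A_{j-i}$ vanishes on $Z$. Then $\exp(\xi)$ fixes $z$ by \eqref{taylor}, contrary to the hypothesis.

Thus $A_i\otimes\fu_i\to A_0\otimes\End(\fu_i)$ is surjective. As $R$ is reductive, the invariant element $1\otimes\mathrm{id}$ has an invariant preimage. This preimage is an $R$-equivariant morphism $\sigma_i\colon Y\to\fu_i$, with coordinates in $A_i$, whose derivative along any $\xi\in\fu_i$ is the constant $\xi$. Let $S$ be the common zero set of the $\sigma_i$. It is closed and $R$-invariant, and it contains $Z$.

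Now apply \eqref{taylor} to $\sigma_i$ and $\xi=\sum_j\xi_j$, where $\xi_j\in\fu_j$, and expand the powers of $\xi$ into words in the $\xi_j$. A word containing a letter $\xi_j$ with $j\geq i$ kills $\sigma_i$ for degree reasons, unless it is the single letter $\xi_i$. Therefore
\[
\sigma_i(\exp(\xi)y)=\xi_i+\sigma_i\bigl(\exp(\xi_1+\dots+\xi_{i-1})y\bigr).
\]
So the condition $\exp(\xi)y\in S$ determines $\xi_1,\xi_2,\dots$ in turn. It has a unique solution $\xi(y)$, which is a regular function of $y$. The morphism $y\mapsto\bigl(\exp(-\xi(y)),\exp(\xi(y))y\bigr)$ is inverse to the action map.
\end{proof}

\begin{corollary}[Local quotients]\label{local}
Suppose that each point of $Z$ has trivial stabiliser in $U$ and finite stabiliser in $R'$. Then:
\begin{enumerate}[(i)]
\item the graded algebra $A^{H'}$ is finitely generated;
\item its homogeneous elements of positive degree have common zero set $UZ$;
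\item for each such element $g$, the map $Y_g\to\Spec k[Y_g]^H$ is a geometric $H$-quotient. On any closed $H$-invariant subvariety it restricts to a geometric quotient onto a closed subvariety.
\end{enumerate}
\end{corollary}

\begin{proof}
The projection $Y\cong U\times S\to S$ is $U$-invariant and $R$-equivariant. It identifies orbits, invariant subvarieties and invariant functions for $H$ on $Y$ with those for $R$ on $S$, and likewise for $H'$ and $R'$. In particular $A^{H'}=k[S]^{R'}$, which gives (i).

If $r\lambda(t)$ fixes $y$, with $r\in R'$, then $r$ fixes $p(y)$. Hence $R'$ has finite stabilisers on $S$. Since $\Gm$ has finite stabilisers away from $Z$, it also follows that $R$ has finite stabilisers on $S\setminus Z$.

Let $y\in S\setminus Z$. The orbit $R'y$ is closed and disjoint from $Z$, so some $g\in k[S]^{R'}$ vanishes on $Z$ but not at $y$. Its component of degree zero is $g\circ p=0$, so a component of positive degree is non-zero at $y$. Conversely, all elements of positive degree vanish on $Z$. This proves (ii).

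Finally $Y_g\cong U\times S_g$ with $S_g\subseteq S\setminus Z$. So (iii) follows from Theorem~\ref{classical} for $R$, applied to $S_g$ and its closed invariant subvarieties, and from the exactness of $R$-invariants.
\end{proof}

\subsection{Projective quotients}
Let $W$ be a representation of $H$, with least $\lambda$-weight $\nu$ and corresponding weight space $W_{\min}$. Let $X\subseteq\PP(W)$ be an irreducible closed invariant subvariety lying in no hyperplane. Put $\zmin=X\cap\PP(W_{\min})$. The linear projection to $\PP(W_{\min})$ is defined on a dense open subset $X^0_{\min}\subseteq X$. There it equals $x\mapsto\lim_{t\to0}\lambda(t)x$, so it is a retraction $p\colon X^0_{\min}\to\zmin$.

By a \emph{form} we mean a homogeneous element of the homogeneous coordinate ring of $X$. A form $f$ of degree $n$ has \emph{height} $h$ if $f(\lambda(t)w)=t^{n\nu+h}f(w)$. Heights are non-negative, and the forms of positive height cut out $\zmin$. The forms of height zero are the polynomials in the coordinates of $W_{\min}$. They are $U$-invariant, because $\fu$ lowers height, and they make up the homogeneous coordinate ring of $\zmin$, because $p$ is a retraction.

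Let $I_{n,h}$ be the space of $H'$-invariant forms of degree $n$ and height $h$. The $R'$-semistable locus $\zss\subseteq\zmin$ is then the set where some $f\in I_{n,0}$ with $n>0$ is non-zero, and $p^{-1}(\zss)$ is the union of the corresponding sets $X_f$. The NRGIT semistable locus is
\[
X^{ss}=p^{-1}(\zss)\setminus U\zmin .
\]
The existence of its quotient is the main input from \cite{BDHK16,BK} that is used in \cite{HHJ24}.

\begin{theorem}[The projective NRGIT quotient]\label{proj}
Suppose that each point of $\zss$ has trivial stabiliser in $U$ and finite stabiliser in $R'$. Then $X^{ss}$ is open and has a projective geometric $H$-quotient $X^{ss}\to X\gitq H$. On any closed invariant subvariety of $X^{ss}$, this map restricts to a geometric quotient onto a closed subvariety.
\end{theorem}

\begin{proof}
We may assume $X^{ss}\neq\emptyset$. By Theorem~\ref{classical} for $R'$ and \eqref{veronese}, there is $e>0$ such that $I_{e,0}$ generates $\bigoplus_nI_{en,0}$. Let $f_0,\dots,f_r$ be a basis of $I_{e,0}$. The affine varieties $X_{f_i}$ cover $p^{-1}(\zss)$. Their coordinate rings are graded by height, with fixed locus $\zmin\cap X_{f_i}$, so Corollary~\ref{local} applies to them. Thus $A^{(i)}:=k[X_{f_i}]^{H'}$ is finitely generated. Its graded pieces are the increasing unions
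\[
A^{(i)}_h=\bigcup_{n>0}f_i^{-n}I_{en,h},
\]
and $A^{(i)}_0$ is generated by the ratios $f_{i'}/f_i$.

Choose $h$ so that \eqref{veronese} holds for every $A^{(i)}$. Then choose $n$ so that $f_i^{-n}I_{en,h}$ generates the $A^{(i)}_0$-module $A^{(i)}_h$ for every $i$. Let $g_0,\dots,g_s$ be a basis of $I_{en,h}$. The $h$-th power of any homogeneous element of positive degree in $A^{(i)}$ lies in the ideal generated by the $g_j/f_i^n$. So by Corollary~\ref{local}(ii), the $g_j$ cut out $U\zmin\cap X_{f_i}$ in $X_{f_i}$. Hence $X^{ss}=\bigcup_{i,j}X_{f_ig_j}$, and we have an $H$-invariant morphism
\[
q=\bigl([f_0:\dots:f_r],[g_0:\dots:g_s]\bigr)\colon X^{ss}\to\PP^r\times\PP^s.
\]

The preimage of the standard affine chart with index $(i,j)$ is $X_{f_ig_j}$. An $H$-invariant function on it has the form $F/(g_j/f_i^n)^l$ with $F\in A^{(i)}_{lh}$. By the choice of $h$ and $n$, this is a polynomial in the ratios $f_{i'}/f_i$ and $g_{j'}/g_j$, which are the coordinates of the chart. So over each chart, $q$ is the quotient map of Corollary~\ref{local}(iii) followed by a closed embedding. Being closed and being a geometric quotient are local conditions on the target. Therefore $q$ is a geometric quotient onto a closed subvariety $X\gitq H$ of $\PP^r\times\PP^s$, and the same holds for its restriction to any closed invariant subvariety.
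\end{proof}

The quotient is often described by means of a \emph{well-adapted} linearisation. This is obtained by twisting by a rational character of $H/H'$ so that the least weight becomes $-\delta$, for a small rational $\delta>0$. The invariant forms of degree $N$ are then $I_{N,\delta N}$. We do not need this description, but it follows quickly.

\begin{corollary}[Well-adapted linearisations]
In Theorem~\ref{proj}, suppose that $X^{ss}\neq\emptyset$. For small $\delta$ and sufficiently divisible $N$, the algebra $\bigoplus_{l\geq0}I_{lN,\delta lN}$ is a homogeneous coordinate ring of $X\gitq H$, and its elements of positive degree cut out $X\setminus X^{ss}$.
\end{corollary}

\begin{proof}
Take $\delta<h/(en)$. Then $(N,\delta N)=\alpha(e,0)+\beta(en,h)$ with positive integers $\alpha,\beta$ proportional to $N$. For $F\in I_{lN,\delta lN}$, the functions $F/(f_i^\alpha g_j^\beta)^l$ are $H$-invariant, so they define a section of $\cO(l\alpha,l\beta)$ on $X\gitq H$. For large $N$, every such section extends to $\PP^r\times\PP^s$ by Serre vanishing. As $X^{ss}$ is dense, $I_{lN,\delta lN}$ therefore consists exactly of the polynomials of bidegree $(l\alpha,l\beta)$ in the $f_i$ and the $g_j$.
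\end{proof}

\section{Quotients of affine spaces and their completions}\label{sec:aff}

\subsection{Set-up}\label{sec:setup}
We return to the notation of Theorem~\ref{B}. Given integers $0\leq a<b$, define $X$ as follows. If $a=0$, it is $\PP(V\oplus k)$, embedded by $\cO(b)$. If $a>0$, it is the blow-up
\[
\{([v:w],[v'])\in\PP(V\oplus k)\times\PP(V)\mid v\in kv'\},
\]
embedded in its linear span by $\cO(b-a,a)$. Let $D=\{w=0\}$ be the divisor at infinity and $E$ the exceptional divisor, with $E=\emptyset$ if $a=0$. Then $X\setminus(D\cup E)$ is $V$ if $a=0$, and $V\setminus\{0\}$ if $a>0$.

Setting $w=1$ and $v'=v$ identifies the forms of degree $n$ on $X$ with the polynomials on $V$ whose monomials have degrees in $[na,nb]$. The restriction of such a form to $D\cong\PP(V)$ is its part of degree $nb$. If $a>0$, its restriction to $E\cong\PP(V)$ is its part of degree $na$. We twist the linearisation by $\rho$, so that a form of degree $n$ is $R'$-invariant exactly when the polynomial is a semi-invariant of weight $n$.

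Let $c$ be given by Lemma~\ref{slopes} for the action of $R'$ on $\vmin$. Choose $a$ as in the table below, and any $b>\max(a,c)$. The table also defines a set $\Sigma$ of slopes.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ccccc}
Case&$B$&$a$&$\Sigma$&$\zmin$\\ \hline
$\omega<0$&$B^\circ$&$a=0$&$\{b\}$&$\PP(\vmin)\subseteq D$\\
$\omega=0$&$\vmin^{ss}(\rho)$&$a=0$&$[a,b]$&closure of $\vmin\setminus\{0\}$\\
$\omega=0$&$B^\circ$&$a\geq c$&$[a,b]$&closure of $\vmin\setminus\{0\}$\\
$\omega>0$&$B^\circ$&$a\geq c$&$\{a\}$&$\PP(\vmin)\subseteq E$
\end{tabular}
\end{center}
For the last column, note that the locus of least weight in $\PP(V\oplus k)\times\PP(V)$ is $\PP((V\oplus k)_{\min})\times\PP(\vmin)$, where the second factor is omitted if $a=0$. This locus meets $X$ in the non-empty set shown, which is therefore $\zmin$.

\begin{lemma}[Describing the semistable points]\label{describe}
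In all four cases:
\begin{enumerate}[(i)]
\item $p^{-1}(\zss)\setminus(D\cup E)=\pmin^{-1}(B)$;
\item each point of $\zss$ is either a vector in $B$ or a line $[z]\in D\cup E$ with $z\in B^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
In coordinates on $V$ that diagonalise $\lambda$, a monomial of degree $j$ has $\lambda$-weight at least $j\omega$, with equality exactly when it involves only coordinates of $\vmin$. On $[na,nb]$, the function $j\mapsto j\omega$ is least exactly when $j/n\in\Sigma$. Hence $I_{n,0}$ is spanned by the polynomials $f\circ\pmin$, where $f$ is a semi-invariant on $\vmin$ of weight $n$ with slope in $\Sigma$.

By Lemma~\ref{slopes}, a vector of $\vmin$ lies in $B$ if and only if some semi-invariant with slope in $\Sigma$ is non-zero on it. Since $0\notin B$ when $a>0$, this proves (i), and also (ii) for points outside $D\cup E$. If $[z]\in\zss$ lies in $D$ or in $E$, then a semi-invariant of slope $b$ or $a$ respectively is non-zero at $z$. This slope is at least $c$, so $z\in B^\circ$.
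\end{proof}

\subsection{Construction of the quotients}

\begin{proof}[Proof of Theorems~\ref{A} and~\ref{B}]
We check the hypothesis of Theorem~\ref{proj} using Lemma~\ref{describe}(ii). For vectors in $B$ it holds by assumption. For $z\in B^\circ\subseteq B$, choose a homogeneous $R'$-invariant $F$ of positive degree on $\vmin$ with $F(z)\neq0$. As $F\circ\pmin$ is $H'$-invariant, an element of $H'$ that fixes $[z]$ multiplies $z$ by a $(\deg F)$-th root of unity. So the stabilisers of $[z]$ in $R'$ and in $U$ are finite, because those of $z$ are. A finite subgroup of $U$ is trivial. Thus Theorem~\ref{proj} applies to $X$.

(i) By the table, $U\zmin$ lies in $D\cup E$ if $\omega\neq0$, and agrees with $U\vmin$ outside $D\cup E$ if $\omega=0$. So Lemma~\ref{describe}(i) gives
\[
V^{H\text{-}ss}(\rho)=X^{ss}\setminus(D\cup E).
\]
This is a dense invariant open subset of $X^{ss}$. Its image is therefore a geometric quotient, open and dense in $X\gitq H$.

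(ii) Let $H$ act on $\PP^1$ through $H/H'=\Gm$ by scaling the affine coordinate, and give $X\times\PP^1$ the Segre embedding. Its locus of least weight is $\zmin\times\{0\}$, with the same $R'$-linearisation and the same stabilisers as $\zmin$. So Theorem~\ref{proj} applies. The semistable locus contains $\pmin^{-1}(B)\times\Gm$ as a dense invariant open subset, which therefore has a geometric $H$-quotient, open and dense in $(X\times\PP^1)\gitq H$. The map
\[
\pmin^{-1}(B)\times\Gm\to\pmin^{-1}(B),\qquad(v,t)\mapsto\lambda(t)^{-1}v,
\]
is a trivial $\Gm$-bundle. It identifies orbits, invariant subvarieties and invariant functions for $H$ on its source with those for $H'$ on its target. Hence the quotient map descends to a geometric $H'$-quotient of $\pmin^{-1}(B)$.

(iii) Let $Y\subseteq V$ be closed and $H$-invariant. Apply the last assertion of Theorem~\ref{proj} to the closure of $Y\cap V^{H\text{-}ss}(\rho)$ in $X^{ss}$, or to the closure of $(Y\cap\pmin^{-1}(B))\times\Gm$ in $(X\times\PP^1)^{ss}$. Then restrict to these dense open subsets as in (i) and (ii).

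Finally, if $R'$ and $\rho$ are trivial then $B^\circ=\vmin\setminus\{0\}$, and (i) is Theorem~\ref{A}.
\end{proof}

\begin{remark}[Comparison of the completions]\label{compare}
Up to tensor powers and the well-adapted twist, the linearisations in \cite[\S6.1]{HHJ24} are ours with $(a,b)=(0,d)$ on $\PP(V\oplus k)$, and with $(a,b)=(d/N,d)$ on the blow-up. Here $N$ and $d$ are large integers, and a fractional $a$ is handled by passing to a tensor power. For $d\gg N$ these are rows one, three and four of the table. The loci $X^{ss}$ are then the same, and so are their geometric quotients.

When $\omega=0$ and $\rho$ is non-trivial, the order of the two choices matters. Taking $d\gg N$ gives $B=B^\circ$. The locus stated in \cite{HHJ24} has $B=\vmin^{ss}(\rho)$, and it arises for $N\gg d$, the range in which Reichstein's theorem applies. Indeed, if $\rho$ has infinite order, the generators of positive weight in Lemma~\ref{slopes} have positive slope. So for $N\gg d$, every non-zero semi-invariant has slope greater than $a=d/N$. The spaces $I_{n,0}$ with $n>0$ are then the same as for $a=0$, and they vanish on $E$. Hence the blow-up does not change $X^{ss}$, and the completion is that of row two. If $\rho$ has finite order, then $0\in\vmin^{ss}(\rho)$, so $U$ is trivial and $R'$ is finite; row two covers this degenerate case without a blow-up.
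\end{remark}

\begin{remark}[Boundary of the quotient]
Put $P=\PP(\pmin^{-1}(B^\circ)\setminus U\vmin)\subseteq\PP(V)$. The description of $I_{n,0}$ in Lemma~\ref{describe} shows that $X^{ss}\cap D$ equals $P$ if $\omega\leq0$ and is empty otherwise, and that $X^{ss}\cap E=P$ if $a>0$. By Theorem~\ref{proj}, the boundary in Theorem~\ref{B}(i) consists of two disjoint copies of the geometric quotient $P/H$ in row three, and of one copy in the other rows. For $H=\hU$ this recovers \cite[\S4.3]{HHJ24}.
\end{remark}

\subsection{An example with two-by-two matrices}
As in \cite[\S5.1]{HHJ24}, let the upper triangular subgroup $\hU\subseteq\SL_2$ act by conjugation on matrices $x=(x_{ij})$, with $\lambda(t)=\operatorname{diag}(t,t^{-1})$. Here $\omega=-2$. Embed $X=\PP(V\oplus k)$ by $\cO(1)$, so that $I_{1,0}$ is spanned by $x_{21}$. The element of $U$ with upper right entry $\tau$ adds $\tau x_{21}$ to $x_{11}$. We may therefore take $\sigma_2=x_{11}/x_{21}$, and the slice in $X_{x_{21}}$ is $\{x_{11}=0\}\cong\mathbb{A}^3$. Its coordinates are the restrictions of the $U$-invariants
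\[
w/x_{21},\qquad \tr x/x_{21},\qquad -\det x/x_{21}^2,
\]
of degrees $2$, $2$ and $4$. With $h=4$ and $n=2$, the quotient map is $[w^2:w\tr x:(\tr x)^2:\det x]$. Its image is the quadric cone $\PP(1,1,2)$.

\section{Application to quivers with multiplicities}\label{sec:quiver}

Let $Q$ have vertex set $Q_0$. A representation of $Q$ over $k$ of dimension $d$ is \emph{$\rho$-semistable} if $\sum_i\rho_id'_i\geq0$ for the dimension vector $d'$ of every non-zero proper subrepresentation. It is \emph{$\rho$-stable} if all these inequalities are strict.

\begin{proof}[Proof of Theorem~\ref{C}]
Put $\Lambda=k[\epsilon]/(\epsilon^{m+1})$ and
\[
V=\bigoplus_{i\to j}\Mat_{d_j\times d_i}(\Lambda),\qquad
H'=\Bigl(\prod_{i\in Q_0}\GL_{d_i}(\Lambda)\Bigr)\Big/\Lambda^\times,
\]
where the sum is over the arrows. The $H'$-orbits in $V$ are the isomorphism classes of representations of rank $d$. If $V=0$, the moduli space is a point or empty, so assume $V\neq0$.

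We have $H'=U\rtimes R'$, where $R'=(\prod_i\GL_{d_i}(k))/k^\times$ and $U$ is the kernel of reduction modulo $\epsilon$. The automorphisms $\epsilon\mapsto t\epsilon$ of $\Lambda$ act compatibly on $V$ and $H'$. They fix $R'$ and have positive weights on $\fu$, so they grade $H'$ externally. Moreover $\omega=0$, the space $\vmin$ parametrises representations over $k$, and $\pmin$ is reduction modulo $\epsilon$.

Regard $\rho$ as the character $\prod_i\det(g_i)^{\rho_i}$ of $R'$, and take $B=\vmin^{ss}(\rho)$. By \cite[Prop.~3.1]{King}, $B$ is the set of $\rho$-semistable representations, which by assumption are stable. A stable representation $\phi$ has only scalar endomorphisms. If $\sum_l g^{(l)}\epsilon^l$ is an endomorphism of $\phi\otimes_k\Lambda$, then each $g^{(l)}$ is an endomorphism of $\phi$, and hence a scalar. So the stabiliser of $\phi$ in $H'$ is trivial. This gives the hypothesis of Theorem~\ref{B}, as well as the extra hypothesis of \cite[Theorem~C]{HHJ24} that this stabiliser be reductive.

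Theorem~\ref{B}(ii) now gives a quasi-projective geometric quotient $\pmin^{-1}(B)/H'$, with completion $(\PP(V\oplus k)\times\PP^1)\gitq(H'\rtimes\Gm)$. A family over a variety $T$ is a representation in locally free $\cO_T\otimes\Lambda$-modules of rank $d$. Choosing local bases shows that any family with stable reductions is locally pulled back from the tautological family on $\pmin^{-1}(B)$. When a family has this local universal property and its isomorphism classes are the orbits of a group, a geometric quotient of its base is a coarse moduli space \cite[Prop.~2.13]{Newstead}.

Finally, let $d=(1,\dots,1)$. For a non-zero proper subrepresentation, $\sum_i\rho_id'_i$ is the sum of the $\rho_i$ over a non-empty proper subset of $Q_0$. If no such sum vanishes, then semistability implies stability.
\end{proof}

\end{document}
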